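\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\oW}{\overline{\mathcal{W}}{}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spf}{\mathfrak{sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
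\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ind}{\operatorname{\mathbb{I}nd}}
\newcommand{\vac}{|0\rangle}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\Fne}{\Phi(\g_{\half})}
\newcommand{\Fch}{F_{\mathrm{ch}}}
\newcommand{\Vl}{V^{\kappa_\lf}(\lf)}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\der}{\partial}

\title[Parabolic inductions along arbitrary induced orbits]{Parabolic inductions for affine $\W$-algebras along arbitrary induced nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genra embedded the affine $\W$-algebra of a reductive Lie algebra into a $\W$-algebra of a Levi subalgebra, assuming that a suitable good grading exists. We remove this assumption. For every Lusztig--Spaltenstein induced orbit and every level, we construct an embedding into the completion of the $\W$-algebra of the Levi subalgebra. These embeddings are transitive and include those of Genra. Under a positivity condition weaker than his, no completion is needed. This gives new coproducts in type $BCD$, and Miura maps without neutral free fields for all nilpotent orbits admitting a symplectic resolution. An example in type $D_4$ shows that our maps do need the completion in general. The main tool is a Darboux--Weinstein decomposition of affine vertex algebras.
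\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with Lie algebra $\g$, and fix a symmetric invariant bilinear form $\kappa$ on $\g$. From a nilpotent element $f$ and a good grading $\Gamma$ for $f$, the Drinfeld--Sokolov reduction produces the affine $\W$-algebra $\W^\kappa(\g,f)$ \cite{FF,KRW}. Changing $\Gamma$ changes only its conformal grading \cite{BG,AKM}.

For a Levi subalgebra $\lf$, put $\kappa_\lf=\kappa+\half\kappa^\circ_\g-\half\kappa^\circ_\lf$, where $\kappa^\circ$ denotes the Killing form. Genra \cite[Theorem A]{G} constructed embeddings $\W^\kappa(\g,f)\hookrightarrow\W^{\kappa_\lf}(\lf,f_\lf)$ under the hypothesis
\begin{equation}\label{eq:genra}
\text{every simple root of $\g$ that is not a root of $\lf$ has $\Gamma$-degree $1$.}
\end{equation}
Here the simple roots are chosen with non-negative degrees, and $\lf$ is standard. The hypothesis implies that $G\cdot f$ is induced from the orbit of $f_\lf$ in the sense of Lusztig and Spaltenstein \cite{LS}. The converse fails: it is noted in \cite{G} to fail in types $E$ and $F$, and it already fails in $\so_7$ (Section \ref{sec:BCD}). In this paper we treat all induced orbits.

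By an \emph{induction datum} we mean a parabolic subalgebra with a Levi decomposition $\p=\lf\oplus\uf$, a nilpotent element $f\in\p$ with $\lf$-component $f_\lf$, and a semisimple element $x\in\lf$, such that
\begin{equation}\label{eq:datum}
\dim\g^f=\dim\lf^{f_\lf},\qquad [x,f]=-f.
\end{equation}
For every $\p$ and every nilpotent $f_\lf\in\lf$ there is such a datum, and $G\cdot f$ is then the induced orbit (Lemma \ref{lem:datum}). The element $x$ defines a grading operator $H_x$ on both $\W^\kappa(\g,f)$ and $\W^{\kappa_\lf}(\lf,f_\lf)$. The generators of the latter may have zero or negative $H_x$-weights.

If $V=\bigoplus_{n\in\half\Z_{\geq0}}V_n$ is a graded vertex algebra with $\dim V_n<\infty$, we write $\overline V=\prod_nV_n$. All the products $a_{(k)}b$ extend continuously to $\overline V$. A homomorphism is a linear map preserving these products and the vacuum.

\begin{thmA}[Theorem \ref{thm:main}, Propositions \ref{prop:trans} and \ref{prop:miura}]
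Let $(\p,f,x)$ be any induction datum and $\kappa$ any level.
\begin{enumerate}
\item There is a continuous injective homomorphism
\[
\Ind^\g_\lf\colon\oW^\kappa(\g,f)\rightarrow\oW^{\kappa_\lf}(\lf,f_\lf)
\]
commuting with $H_x$, which we call a parabolic induction.
\item If all eigenvalues of $\ad x$ on $\lf^{f_\lf}$ have real part less than $1$, it restricts to an embedding of vertex algebras $\W^\kappa(\g,f)\hookrightarrow\W^{\kappa_\lf}(\lf,f_\lf)$.
\item For a parabolic subalgebra $\p'\supset\p$ with Levi factor $\lf'\supset\lf$, the composite $\Ind^{\lf'}_\lf\circ\Ind^\g_{\lf'}$ is defined and is a parabolic induction.
\item If \eqref{eq:genra} holds, the embedding of \cite{G} is a parabolic induction.
\end{enumerate}
\end{thmA}

A parabolic induction is the completed Drinfeld--Sokolov reduction of a parabolic Wakimoto realization. That realization determines it up to a graded automorphism of the target; see Section \ref{sec:ind}.

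For finite $\W$-algebras, Losev \cite{L2}, strengthening a result of Premet \cite{P}, obtained an embedding into a completion for every induced orbit. A modular version of his induction functor is given in \cite{GTW}. Theorem A is the affine counterpart of Losev's theorem. As in his case, it yields a functor between module categories that preserves (graded) dimensions (Corollary \ref{cor:modules}). The earlier affine results that we know of all lie within \eqref{eq:genra}. Besides \cite{G}, they include the principal case \cite{BFN} and the comparisons with coproducts of affine Yangians in type $A$ \cite{KU,U}. We do not address the conjecture of \cite{G} that the induced map on Zhu algebras is Losev's map.

The condition in Theorem A (2) is strictly weaker than \eqref{eq:genra}, so we also obtain new embeddings of the uncompleted algebras. In classical types we label nilpotent elements by their Jordan types, padded with zeros.

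\begin{thmB}[Theorems \ref{thm:BCD} and \ref{thm:richardson}]\leavevmode
\begin{enumerate}
\item Let $\g_N=\so_N$ or $\spf_N$, let $N=2N_1+N_2$, and let $\kappa$ be a multiple of the trace form. Let $\mathbf p$ be a partition of $N_1$ with $r$ non-zero parts. Suppose that $\mathbf q$ and $2\mathbf p+\mathbf q$ are Jordan types in $\g_{N_2}$ and $\g_N$, and that $q_1-q_r\leq1$. Then there is an embedding
\[
\W^\kappa(\g_N,2\mathbf p+\mathbf q)\hookrightarrow\W^{\kappa_1}(\gl_{N_1},\mathbf p)\otimes\W^{\kappa_2}(\g_{N_2},\mathbf q),
\]
where $\kappa_1\oplus\kappa_2=\kappa_\lf$ for $\lf=\gl_{N_1}\oplus\g_{N_2}$.
\item Let $\g$ be simple, and suppose that the normalization of the closure of $G\cdot f$ has a symplectic resolution. Then there is a Levi subalgebra $\lf$ with $\dim\lf=\dim\g^f$ such that $\W^\kappa(\g,f)$ embeds into the affine vertex algebra $\Vl$ for every $\kappa$.
\end{enumerate}
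\end{thmB}

Part (1) extends the rectangular coproducts of \cite{G}, whose finite type $A$ model is due to Brundan and Kleshchev \cite{BK}. When $f$ has a good $\Z$-grading, part (2) is the Miura map. It also covers orbits with no such grading. For example, the $\W$-algebra of the orbit $A_6+A_1$ in $E_8$ embeds into an affine vertex algebra of $\slf_5\oplus\slf_3\oplus\slf_2\oplus\C$.

In general the completion cannot be dropped.

\begin{thmC}[Theorem \ref{thm:D4}]
There is an induction datum in $\so_8$, with $f$ subregular, for which no parabolic induction at any level maps $\W^\kappa(\g,f)$ into $\W^{\kappa_\lf}(\lf,f_\lf)$.
\end{thmC}

Our main tool is the following decomposition. Here $V^\kappa(\g)^\wedge$ is a completion of the affine vertex algebra at the point $f\in\g\simeq\g^*$, and $\Phi(\g/\g^f)$ is the $\beta\gamma$-system of the symplectic vector space $\g/\g^f$.

\begin{thmD}[Theorem \ref{thm:decomp}]
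For all $f$ and $\kappa$, we have $V^\kappa(\g)^\wedge\simeq\overline{\Phi(\g/\g^f)\otimes\W^\kappa(\g,f)}$.
\end{thmD}

This is a chiral form of Losev's decomposition theorem \cite{L1}, and the idea of obtaining inductions from formal normal forms is also his \cite{L2}. That free fields, once present, split off as a tensor factor goes back to Goddard and Schwimmer \cite{GS}. Related work includes the localization of $\W$-algebras \cite{AKM}, inverse Hamiltonian reduction \cite{Ad,BN1}, and the deformation theory of chiral quantizations \cite{BN2}.

The proof of Theorem A uses no screening operators and treats all levels at once. By Theorem D, $\oW^\kappa(\g,f)$ is the commutant of a $\beta\gamma$-system in $V^\kappa(\g)^\wedge$. The Wakimoto realization carries this system into $(\A\otimes\Vl)^\wedge$, where $\A$ is the $\beta\gamma$-system of $\uf\oplus\uf^*$. That algebra contains a second $\beta\gamma$-system, whose commutant is $\oW^{\kappa_\lf}(\lf,f_\lf)$. By \eqref{eq:datum} both systems have the largest possible rank, and we show that any two such systems are conjugate.

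Section \ref{sec:W} fixes notation for $\W$-algebras. Section \ref{sec:darboux} contains a Darboux theorem for vertex algebras. In Section \ref{sec:DS} we prove Theorem D and complete the Wakimoto realization. Theorems A, B and C are proved in Sections \ref{sec:par}, \ref{sec:cop} and \ref{sec:example} respectively.

\section{Affine $\W$-algebras}\label{sec:W}

\subsection{Notation}
We write $\der a=a_{(-2)}\vac$ and $\der^{(n)}=\der^n/n!$, with $\der^{(n)}=0$ for $n<0$. A \emph{monomial} in elements $w_1,w_2,\ldots$ is a vector $w_{i_1(-n_1-1)}\cdots w_{i_s(-n_s-1)}\vac$ with $n_k\geq0$, whose factors are arranged in a fixed PBW order. It has $\sum n_k$ \emph{derivatives}. We denote by $\RR(V)=V/V_{(-2)}V$ the Poisson algebra of Zhu, with product $a_{(-1)}b$ and bracket $a_{(0)}b$.

Let $T$ be a finite-dimensional superspace with an even super-skew-symmetric form $\omega$, possibly degenerate. We denote by $\Phi(T)$ the vertex superalgebra freely generated by $T$ with
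\[
a_{(n)}b=\delta_{n,0}\,\omega(a,b)\vac\qquad(a,b\in T,\ n\geq0).
\]
It is graded by giving $T$ weight $\half$. As a $\C[\der]$-module it is the supersymmetric algebra of $\C[\der]\otimes T$. In particular, the kernel of $\der$ is $\C\vac$.

\subsection{Definitions of $\W$-algebras}
Identify $\g$ with $\g^*$ by a non-degenerate symmetric invariant form $(\cdot|\cdot)$, and put $\chi=(f|\cdot)$. A good grading $\Gamma$ is the eigenspace decomposition $\g=\bigoplus_{j\in\half\Z}\g_j$ of some $\ad x_\Gamma$ such that $f\in\g_{-1}$ and $\g^f\subset\g_{\leq0}$. It satisfies $\dim\g^f=\dim\g_0+\dim\g_\half$ \cite{EK}.

Equip $\g_\half$ with the form $-\chi([a,b])$. For $a\in\g_{>0}$, let $\Phi_a\in\Fne$ be the generator given by the $\g_\half$-component of $a$. Set
\[
X^a=a-\chi(a)\vac\in V^\kappa(\g)\quad(a\in\g),\qquad\hat a=X^a+\Phi_a\quad(a\in\g_{>0}).
\]
Then $[\hat a_{(m)},\hat b_{(n)}]=\widehat{[a,b]}_{(m+n)}$. Choose a homogeneous basis $\{e_\alpha\}$ of $\g_{>0}$, with structure constants $c^\gamma_{\alpha,\beta}$. Let $\Fch$ be the algebra $\Phi(T)$ on odd generators $\varphi_\alpha,\varphi^\alpha$ whose only non-zero pairings are $\omega(\varphi_\alpha,\varphi^\alpha)=\omega(\varphi^\alpha,\varphi_\alpha)=1$. Give $\varphi^\alpha$ charge $1$ and $\varphi_\alpha$ charge $-1$. For a vertex algebra $M$ with a homomorphism $V^\kappa(\g)\to M$, put
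\[
C(M)=M\otimes\Fne\otimes\Fch,\qquad
Q=\sum_\alpha:\!\hat e_\alpha\varphi^\alpha\!:-\half\sum_{\alpha,\beta,\gamma}c_{\alpha,\beta}^\gamma:\!\varphi_\gamma\varphi^\alpha\varphi^\beta\!:.
\]
By \cite{KRW} (where the sign of $\chi$ is opposite), $Q_{(0)}Q=0$. Thus $d=Q_{(0)}$ is a differential, and $\W^\kappa(\g,f)=H^0(C(V^\kappa(\g)),d)$.

Let $\epsilon\colon C(M)\to M\otimes\Fne$ take the coefficient of the vacuum of $\Fch$. It kills the image of any operator that raises the weight in $\Fch$. Hence
\begin{equation}\label{eq:eps}
\epsilon(dc)=\sum_\alpha\sum_{n\geq1}\hat e_{\alpha(-n)}\,\epsilon(\varphi^\alpha_{(n-1)}c).
\end{equation}

\subsection{Hamiltonians}
A \emph{Hamiltonian} is a diagonalizable operator $H$ with $H(a_{(n)}b)=(Ha)_{(n)}b+a_{(n)}Hb-(n+1)a_{(n)}b$. Let $x\in\g_0$ be semisimple with $[x,f]=-f$, and choose the $e_\alpha$ to be eigenvectors of $\ad x$. Define a Hamiltonian $H_x$ on $C(V^\kappa(\g))$ as follows. If $[x,a]=ja$, then $a$ and $\Phi_a$ have weight $1-j$. If $[x,e_\alpha]=je_\alpha$, then $\varphi_\alpha$ and $\varphi^\alpha$ have weights $1-j$ and $j$.

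Since $\chi(a)\neq0$ forces $j=1$, the element $X^a$ also has weight $1-j$. So $Q$ has weight $1$, and $H_x$ descends to $\W^\kappa(\g,f)$. The choice $x=x_\Gamma$ gives the conformal grading, which we use to define $\oW^\kappa(\g,f)$.

\subsection{Generators and Miura maps}\label{sec:KW}
We use the following results of Kac and Wakimoto \cite[Theorem 4.1]{KW}. For $a\in\g_{\leq0}$, put $J^a=a+\sum c_{a,\beta}^\alpha:\!\varphi_\alpha\varphi^\beta\!:$, where $c^\alpha_{a,\beta}$ is the coefficient of $e_\alpha$ in $[a,e_\beta]$. These elements and $\Fne$ generate a subalgebra $V^\tau(\g_{\leq0})\otimes\Fne$ of $C(V^\kappa(\g))$, with $\tau|_{\g_0}=\kappa_{\g_0}$. For each $a$ in a homogeneous basis of $\g^f$, this subalgebra contains a cocycle
\begin{equation}\label{eq:KW}
W^a=J^a+(\text{monomials with at least two factors or a derivative})
\end{equation}
of the same conformal weight as $J^a$. The monomials in the $W^a$ form a basis of $\W^\kappa(\g,f)$. Passing to eigencomponents, we may assume that $H_xW^a=(1-j)W^a$ when $[x,a]=ja$.

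The projection $\g_{\leq0}\to\g_0$ induces the Miura map $\mu\colon\W^\kappa(\g,f)\to V^\tau(\g_0)\otimes\Fne$. It is injective at every level \cite{A,N}.

\section{A Darboux theorem for vertex algebras}\label{sec:darboux}

\subsection{Smooth filtrations}\label{sec:smooth}
A \emph{filtration} on a vertex superalgebra $V$ is a decreasing family of sub-superspaces $F^pV$, $p\in\half\Z$, with $F^pV=V$ for $p\leq0$ and
\begin{equation}\label{eq:filt}
(F^pV)_{(n)}F^qV\subset F^{p+q-n-1}V\qquad(n\in\Z).
\end{equation}
The sum $\gr V$ of the spaces $\gr_pV=F^pV/F^{p+\half}V$ is a graded vertex superalgebra. The image of $a\in F^pV$ in $\gr_pV$ is its \emph{symbol}. We call $V$ \emph{smooth} if $\gr V=\Phi(T_V)$, where $T_V=\gr_\half V$ is finite-dimensional. Each $\Phi(T)$ is smooth for the filtration defined by its grading, and tensor products of smooth algebras are smooth.

\begin{lemma}\label{lem:affine}
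Let $F^pV^\kappa(\g)$ be spanned by the vectors $X^{a_1}_{(m_1)}\cdots X^{a_s}_{(m_s)}\vac$ with $m_i\in\Z$ and $\sum(-m_i-\half)\geq p$. Then $V^\kappa(\g)$ is smooth, with $T_{V^\kappa(\g)}=\g$ and $\omega(a,b)=\chi([a,b])$. The radical of $\omega$ is $\g^f$.
\end{lemma}
\begin{proof}
Property \eqref{eq:filt} follows by induction on $s$ from the formula for the modes of a product $X^a_{(m)}v$. Give $X^a_{(m)}$ the order $-m-\half$ and scalars the order $0$. In
\[
[X^a_{(m)},X^b_{(n)}]=\chi([a,b])\delta_{m+n,-1}+X^{[a,b]}_{(m+n)}+m\kappa(a|b)\delta_{m+n,0},
\]
the first term on the right has the order of the left side, and the other two have larger order. So $F^p$ has as a basis the monomials of order at least $p$, and the symbols satisfy the relations of $\Phi(\g)$.
\end{proof}

Let $V$ be smooth and $V^\wedge=\varprojlim V/F^pV$. By \eqref{eq:filt}, every product extends continuously to $V^\wedge$, although $a_{(n)}b$ need not vanish for large $n$. In each sum of the Borcherds identity, the $j$-th term lies in $V_{(r-j)}V\subset F^{j-r-1}V$ for a fixed $r$. These sums therefore converge uniformly. So the Borcherds identity holds in $V^\wedge$, and with it the commutator formula and skew-symmetry.

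We give closed subalgebras of $V^\wedge$ the induced filtration, and define smoothness for them in the same way. Suppose $A$ is smooth and complete, and $w_i\in F^\half A$ lift a basis of $T_A$. Then the monomials in the $w_i$ form a \emph{topological basis}: every element is a unique, possibly infinite, linear combination of them. Hence a filtered homomorphism $A\to A'$ of such algebras is surjective if $T_A\to T_{A'}$ is.

For even $a\in F^1A$, the derivation $a_{(0)}$ preserves the filtration. The spaces $A/F^pA$ are finite-dimensional, so $\exp(a_{(0)})$ is a well-defined automorphism. An \emph{inner automorphism} is a product
\[
g=\cdots\exp(a_{2(0)})\exp(a_{1(0)}),\qquad a_i\in F^1A\text{ even},\quad a_i\to0.
\]
Given a filtered homomorphism $\phi\colon A\to A'$, the elements $\phi(a_i)$ define an inner automorphism $g'$ of $A'$ with $g'\phi=\phi g$. We say that $g'$ is \emph{induced} by $g$. Once the $a_i$ are fixed, it is natural in $(A',\phi)$.

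A Hamiltonian on $V$ that preserves the filtration extends to $V^\wedge$. Every eigenvector in $\gr_pV$ then lifts to an eigenvector in $F^pV$.

\subsection{Two homotopy formulas}
Let $T$ be purely even, $P=\Phi(T)$, and let $E\subset T$ be a non-degenerate subspace. Choose bases $\{e_i\}$, $\{e^i\}$ of $E$ with $\omega(e_i,e^j)=\delta_{i,j}$, and put $y_{i,n}=e^i_{(-n-1)}$ for $n\geq0$. Then $P=\C[y_{i,n}]\otimes\Phi(E^\perp)$ and $e_{i(n)}=\der/\der y_{i,n}$. Let $D=\sum y_{i,n}e_{i(n)}$ be the Euler operator. The next lemma is a version of the exactness of the variational complex, cf.\ \cite{BDK}. In it, $m,n,r$ range over $\Z_{\geq0}$.

\begin{lemma}\label{lem:homotopy}\leavevmode
\begin{enumerate}
\item Suppose that $u_i\in P$ satisfy $e_{i(n)}u_k+u_{i(n)}e_k=0$. Then the element $a=-\sum_iy_{i,0}(D+1)^{-1}u_i$ satisfies $a_{(0)}e_k=u_k$.
\item Suppose that $c^n_{ij}\in P$, almost all zero, satisfy
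\begin{gather}
c^m_{jk}=-\sum_n(-1)^n\der^{(n-m)}c^n_{kj},\label{eq:skew}\\
e_{i(r)}c^m_{jk}-e_{j(m)}c^r_{ik}=\sum_{n=0}^r\binom rn(c^n_{ij})_{(m+r-n)}e_k.\label{eq:jacobi}
\end{gather}
Then $u_k=\sum_{i,n}y_{i,n}(D+2)^{-1}c^n_{ik}$ satisfy $e_{j(m)}u_k+u_{j(m)}e_k=c^m_{jk}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $D$ commutes with $\der$. The map $c\mapsto e_{i(n)}c$ lowers its eigenvalues by $1$, and by skew-symmetry so does $c\mapsto c_{(n)}e_i$. We may therefore assume that the given elements lie in a single eigenspace of $D$. For $c\in P$, the formula for the modes of a product gives
\begin{equation}\label{eq:modes}
(y_{i,n}c)_{(m)}e_k=\sum_{r\geq n}\binom rny_{i,r}\,c_{(m+r-n)}e_k-\delta_{i,k}(-1)^n\der^{(n-m)}c.
\end{equation}
In case (1) this yields $(\sum_iy_{i,0}u_i)_{(0)}e_k=\sum_{i,r}y_{i,r}u_{i(r)}e_k-u_k=-(D+1)u_k$.

In case (2), put $v_k=\sum_{i,n}y_{i,n}c^n_{ik}$. Then
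\begin{align*}
e_{j(m)}v_k&=c^m_{jk}+\sum_{i,r}y_{i,r}\,e_{j(m)}c^r_{ik},\\
v_{j(m)}e_k&=c^m_{jk}+\sum_{i,r}y_{i,r}\bigl(e_{i(r)}c^m_{jk}-e_{j(m)}c^r_{ik}\bigr),
\end{align*}
where the second line uses \eqref{eq:skew}--\eqref{eq:modes}. The sum of the two lines is $(D+2)c^m_{jk}$.
\end{proof}

\subsection{Frames}
Let $A=V^\wedge$ with $V$ smooth and purely even, and let $E\subset T_A$ be non-degenerate. A \emph{frame} over $E$ is a linear lift $\iota\colon E\to F^\half A$ that extends to a homomorphism $\Phi(E)\to A$. Its \emph{commutant} is the closed subalgebra
\[
\{b\in A\mid\iota(e)_{(n)}b=0\text{ for all }e\in E,\ n\geq0\}.
\]
We call $\iota$ \emph{maximal} if $E$ is a complement to the radical of $T_A$.

\begin{prop}\label{prop:darboux}\leavevmode
\begin{enumerate}
\item There is a frame over every non-degenerate $E\subset T_A$.
\item The commutant $B$ of a frame $\iota$ is smooth with $T_B=E^\perp$. The map $u\otimes b\mapsto\iota(u)_{(-1)}b$ is an isomorphism $\prod_p\Phi(E)_p\otimes B\simeq A$.
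\item If $\iota$ and $\iota'$ are maximal frames over $E$ and $E'$, then $g\iota(E)=\iota'(E')$ for some inner automorphism $g$.
\end{enumerate}
Suppose that $V$ has a Hamiltonian $H$ preserving the filtration. If $E$ is $H$-stable, the frame in (1) can be chosen to commute with $H$. If $\iota$ and $\iota'$ commute with $H$, then $g$ can be defined by elements of weight $1$, so that it commutes with $H$.
\end{prop}
\begin{proof}
(1) Choose lifts $\tilde e_i\in F^\half A$ of the $e_i$. Suppose that for some $p\geq\half$,
\[
\tilde c^{\,n}_{ij}:=\tilde e_{i(n)}\tilde e_j-\delta_{n,0}\,\omega(e_i,e_j)\vac\in F^{p-n}A\qquad\text{for all }n\geq0.
\]
This holds for $p=\half$. The symbols $c^n_{ij}\in\gr_{p-n}A$ vanish for $n>p$. They satisfy \eqref{eq:skew} and \eqref{eq:jacobi}, by skew-symmetry and the commutator formula in $A$. Lemma \ref{lem:homotopy} (2) provides $u_k\in\gr_{p+\half}A$. Lift them to $\tilde u_k\in F^{p+\half}A$, and replace $\tilde e_k$ by $\tilde e_k-\tilde u_k$. Since $\tilde u_{j(m)}\tilde u_k\in F^{2p-m}A\subset F^{p+\half-m}A$, the assumption now holds for $p+\half$. The successive corrections converge to a frame.

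(2) Put $Y_{i,n}=\iota(e^i)_{(-n-1)}$ and $D_{i,n}=\iota(e_i)_{(n)}$ for $n\geq0$. They satisfy the same commutation relations as $y_{i,n}$ and $\der/\der y_{i,n}$. Consider the sum over multi-indices
\[
\pi=\sum_I\frac{(-1)^{|I|}}{I!}Y^ID^I.
\]
The $I$-th term preserves the filtration and has image in $F^{w(I)}A$, where $w(I)=\sum I_{i,n}(n+\half)$. So the sum converges. We have $D_{i,n}\pi=0$, and $\gr\pi$ is the identity on $\Phi(E^\perp)$. Hence $\gr B\supset\Phi(E^\perp)$. The opposite inclusion holds because $\gr B$ is killed by all $\der/\der y_{i,n}$. The stated map is a homomorphism since $\iota(\Phi(E))$ and $B$ commute. It is bijective since it is so on associated graded spaces.

(3) Write $E'=\{e+s(e)\mid e\in E\}$, where $s$ maps $E$ to the radical. The radical is central in $\gr A$. So Lemma \ref{lem:homotopy} (1) applies to $u_i=s(e_i)$, and gives $a\in\gr_1A$ with $\exp(a_{(0)})e=e+s(e)$. After applying $\exp(\tilde a_{(0)})$ to $\iota$, where $\tilde a\in F^1A$ lifts $a$, we may assume that $E=E'$.

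Suppose now that $\iota'(e_i)-\iota(e_i)\in F^pA$ for all $i$, with $p\geq1$, and let $u_i$ be the symbols. Subtracting the relations of the two frames gives $e_{i(n)}u_k+u_{i(n)}e_k=0$, because the quadratic term lies in $F^{2p-n-1}A\subset F^{p-n}A$. Lemma \ref{lem:homotopy} (1) gives $a\in\gr_{p+\half}A$, and a lift $\tilde a$ satisfies $\exp(\tilde a_{(0)})\iota(e_i)\equiv\iota'(e_i)$ modulo $F^{p+\half}A$. Iterating this step produces $g$.

For the last assertions, choose the $e_i$ to be eigenvectors, of weights $\Delta_i$. Then $y_{i,n}$ raises weights by $1-\Delta_i+n$. So $u_k$ has weight $\Delta_k$ in (1), and $a$ has weight $1$ in (3). It remains to choose all lifts to be eigenvectors.
\end{proof}

\section{Completed Drinfeld--Sokolov reductions}\label{sec:DS}

\subsection{The reduction as a commutant}
By a \emph{smooth $(\g,f)$-algebra} we mean a purely even smooth vertex algebra $M$ with a filtered homomorphism $\phi\colon V^\kappa(\g)\to M$, for the filtration of Lemma \ref{lem:affine}. Then $C(M)$ is smooth and $Q\in F^1C(M)$. Define
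\[
H_f(M)=H^0(C(M)^\wedge,d),
\]
with the filtration induced from the cocycles.

Fix an $\ad x$-stable complement $E\supset\g_{>0}$ to $\g^f$ in $\g$, and a frame $\iota$ of $V^\kappa(\g)^\wedge$ over $E$ commuting with $H_x$. The map $\g\to T_M$ preserves the forms, so it is injective on $E$, and $\phi\iota$ is a frame of $M^\wedge$. Let $B_M\subset M^\wedge$ be its commutant.

\begin{prop}\label{prop:BRST}
There is an inner automorphism $g_M$ of $C(M)^\wedge$, natural in $M$ and trivial on $\gr C(M)$, such that $b\mapsto[g_M^{-1}b]$ is a filtered isomorphism $B_M\simeq H_f(M)$. If $M$ has a Hamiltonian $H_x$ compatible with $\phi$ and the filtration, this isomorphism commutes with $H_x$.
\end{prop}
\begin{proof}
Let $\E$ be the orthogonal sum of $E$, $\g_\half$ and the span of the $\varphi_\alpha,\varphi^\alpha$. By Proposition \ref{prop:darboux} (2),
\[
C(M)^\wedge=\prod_p\Phi(\E)_p\otimes B_M.
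\]
Put $\ell_\alpha=\iota(e_\alpha)+\Phi_{e_\alpha}\in\E$, $Q_0=\sum:\!\ell_\alpha\varphi^\alpha\!:$ and $d_0=Q_{0(0)}$. The $\ell_\alpha$ are linearly independent and span an isotropic subspace of $E\oplus\g_\half$. This subspace is Lagrangian, because $\dim E+\dim\g_\half=\dim\g-\dim\g_0=2\dim\g_{>0}$. We have
\[
d_0\varphi_\alpha=\ell_\alpha,\qquad d_0v=\sum_\alpha\omega(\ell_\alpha,v)\varphi^\alpha\quad(v\in E\oplus\g_\half),\qquad d_0\varphi^\alpha=0.
\]
Hence $d_0Q_0=0$, and $(\E,d_0)$ is an exact complex. As $\Phi(\E)$ is the supersymmetric algebra of the complex $\C[\der]\otimes\E$, we get $H(\Phi(\E),d_0)=\C$. Since $d_0B_M=0$, it follows that $H(C(M)^\wedge,d_0)=B_M$. Likewise $H(\gr C(M),d_0)$ is concentrated in charge $0$.

It remains to conjugate $d$ to $d_0$. We do this in $C=C(V^\kappa(\g))^\wedge$. Suppose that $Q'=Q_0+q$ has charge $1$, with $q\in F^pC$, $p\geq\frac32$, and $Q'_{(0)}Q'\in\der C$. This holds for $Q'=Q$ and $p=\frac32$. By skew-symmetry,
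\[
d_0q+\tfrac12q_{(0)}q=\der r
\]
for some $r$ of charge $2$, and $q_{(0)}q\in F^{2p-1}C\subset F^{p+\half}C$. The operator $\der$ is injective on $\gr C$ in non-zero charge. So $r\in F^{p-1}C$, and the symbols satisfy $d_0\bar q=\der\bar r$ and $d_0\bar r=0$. Thus $\bar r=d_0s$ for some $s$. Then $\bar q-\der s$ is a cocycle, so $\bar q=\der s+d_0a$ with $a\in\gr_pC$ of charge $0$. Skew-symmetry gives $a_{(0)}Q_0=-d_0a+\der t$. Choosing lifts of $a$, $s$ and $t$, we find that
\[
Q''=\exp(\tilde a_{(0)})Q'-\der(\tilde s+\tilde t)
\]
satisfies our assumptions with $p+\half$ in place of $p$. Moreover $Q''_{(0)}=\exp(\tilde a_{(0)})Q'_{(0)}\exp(-\tilde a_{(0)})$ on every $C(M)^\wedge$.

Iterating, we obtain an inner automorphism of $C$ defined by elements of $F^{\frac32}C$. The induced automorphisms satisfy $g_Mdg_M^{-1}=d_0$. Since $Q$ and $Q_0$ have $H_x$-weight $1$, all the $\tilde a$ can be chosen of weight $1$.
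\end{proof}

In particular $H_f(M)$ is smooth, with $T_{H_f(M)}=E^\perp\subset T_M$. Since $g_M$ is trivial on $\gr C(M)$, the class of a cocycle in $F^\half C(M)^\wedge$ with symbol $v\in E^\perp$ again has symbol $v$.

\begin{theorem}\label{thm:decomp}
The natural map $\W^\kappa(\g,f)\to H_f(V^\kappa(\g))$ extends to a topological isomorphism $\oW^\kappa(\g,f)\simeq H_f(V^\kappa(\g))$. Consequently,
\[
V^\kappa(\g)^\wedge\simeq\overline{\Phi(\g/\g^f)\otimes\W^\kappa(\g,f)}.
\]
\end{theorem}
\begin{proof}
Here $E^\perp=\g^f$. By \eqref{eq:KW}, the cocycle $W^a$ lies in $F^\half$ and has symbol $a$. So the monomials in the $W^a$ form a topological basis of $H_f(V^\kappa(\g))$. They also form a topological basis of $\oW^\kappa(\g,f)$, which proves the first assertion. The second follows from Propositions \ref{prop:BRST} and \ref{prop:darboux} (2).
\end{proof}

\subsection{Wakimoto maps}\label{sec:wak}
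Let $\p=\lf\oplus\uf$ be a parabolic subalgebra and $\h$ a Cartan subalgebra of $\lf$. Let $\uf^+$ be the opposite nilradical and $U^+$ its group. Choose $\h$-homogeneous coordinates $\gamma_\alpha$ on $U^+$, indexed by the roots of $\uf^+$. Let $\A$ be the $\beta\gamma$-system with $\beta_{\alpha(0)}\gamma_{\alpha'}=\delta_{\alpha,\alpha'}\vac$. We identify $\RR(\A\otimes\Vl)$ with the algebra of functions of $(u,y)\in U^+\times\p$ by
\[
\gamma_\alpha\mapsto\gamma_\alpha(u),\qquad\beta_\alpha\mapsto-(y\,|\,u^{-1}\der u/\der\gamma_\alpha),\qquad b\mapsto(b|y)\quad(b\in\lf).
\]
The parabolic Wakimoto realization of Feigin and Frenkel \cite[Section 6.3]{F} is a homomorphism $\rho\colon V^\kappa(\g)\to\A\otimes\Vl$, defined for every $\kappa$, with the following properties.
\begin{itemize}
\item[(W1)] It preserves $\h$-weights and the standard conformal weights. The latter are $1$ on $\g$, $\lf$ and $\beta_\alpha$, and $0$ on $\gamma_\alpha$.
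\item[(W2)] The map $\RR(\rho)$ is the pull-back along $\varpi\colon U^+\times\p\to\g$, $\varpi(u,y)=\Ad(u)y$.
\end{itemize}
We call any homomorphism satisfying (W1) and (W2) a \emph{Wakimoto map} for $\p$.

Let $f\in\p$ be nilpotent with $\lf$-component $f_\lf$, and let $x\in\h$ satisfy $[x,f]=-f$. The elements $\gamma_\alpha$ and $\beta_\alpha-\beta_\alpha(1,f)\vac$ span a symplectic space $T_\A$ with $\A=\Phi(T_\A)$. We filter $\A$ accordingly, and we filter $\Vl$ using $f_\lf$. Then $F^\half(\A\otimes\Vl)$ consists of the elements whose image in $\RR(\A\otimes\Vl)$ vanishes at $(1,f)$. By (W2) it contains every $\rho(X^a)$. So $\A\otimes\Vl$ is a smooth $(\g,f)$-algebra.

On $\A$, let $H_x$ be the standard conformal weight minus the $x$-weight. It preserves the filtration, since $\beta_\alpha(1,f)\neq0$ forces $\alpha(x)=1$. By (W1), $\rho$ commutes with $H_x$.

\begin{lemma}\label{lem:inj}
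The completed map $\rho\colon V^\kappa(\g)^\wedge\to(\A\otimes\Vl)^\wedge$ is injective.
\end{lemma}
\begin{proof}
We adapt the usual dominance argument for Miura maps \cite{A}. Let $X=(X_i)$ and $Y=(Y_j)$ be the generators of the two algebras that define the filtrations. They are coordinates centered at $f$ and at $(1,f)$. The map $\varpi$ is dominant, because every element of $\g$ is conjugate into $\p$ and $U^+$ has an open orbit on the variety of conjugates of $\p$. So its Jacobian matrix $(\der X_i/\der Y_j)$, which is square, has non-zero determinant.

It follows that $\varpi^*\colon\C[[X]]\to\C[[Y]]$ is injective. Indeed, by the chain rule its kernel is a proper ideal stable under all $\der/\der X_i$, hence zero. The extension of $\varpi^*$ to differential algebras,
\[
\varpi^*\colon\C[[X]][\der X,\der^2X,\ldots]\rightarrow\C[[Y]][\der Y,\der^2Y,\ldots],
\]
sends $\der^nX_i$ to $\sum_j(\der X_i/\der Y_j)\der^nY_j$ plus terms involving only lower derivatives. These images, for $n\geq1$, are algebraically independent over the fraction field of $\C[[Y]]$. So the extension is injective too.

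In both vertex algebras, the $k$-th term of Li's canonical filtration \cite{Li} is spanned by the monomials with at least $k$ derivatives. The associated graded algebras are the differential polynomial algebras in $X$ and $Y$, and $\rho$ induces $\varpi^*$ on them. Now expand a non-zero $v\in V^\kappa(\g)^\wedge$ in monomials. Let $k$ be the least number of derivatives that occurs, and $v_k$ the corresponding part. By continuity, the part of $\rho(v)$ with $k$ derivatives is $\varpi^*(v_k)\neq0$.
\end{proof}

\section{Parabolic inductions}\label{sec:par}

\subsection{Induced nilpotent orbits}
Let $f_\lf\in\lf$ be nilpotent. By \cite{LS} (see also \cite[Chapter 7]{CM}), the induced orbit is the unique nilpotent orbit of codimension $\dim\lf^{f_\lf}$ in $\g$ that meets $f_\lf+\uf$.

\begin{lemma}\label{lem:datum}
Let $f\in f_\lf+\uf$. Then $\dim\g^f\geq\dim\lf^{f_\lf}$. If equality holds, then after conjugating $f$ by an element of $\exp\uf$ there is a semisimple $x\in\lf$ with $[x,f]=-f$.
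\end{lemma}
\begin{proof}
The subspaces $[\p,f]\subset[\lf,f_\lf]+\uf$ of $\p$ have codimensions $\dim\p^f$ and $\dim\lf^{f_\lf}$. Hence $\dim\g^f\geq\dim\p^f\geq\dim\lf^{f_\lf}$. In case of equality the two subspaces coincide. As $f_\lf\in[\lf,f_\lf]$, there is then $y\in\p$ with $[y,f]=-f$. The semisimple part of $y$ has the same property, and it is conjugate under $\exp\uf$ to an element of $\lf$. Finally, $\exp\uf$ preserves $f_\lf+\uf$.
\end{proof}

Fix an induction datum $(\p,f,x)$. Then also $[x,f_\lf]=-f_\lf$. Choose good gradings of $\g$ for $f$ and of $\lf$ for $f_\lf$ in which $x$ has degree $0$. These exist: by the graded Jacobson--Morozov theorem, $f$ and $f_\lf$ lie in $\slf_2$-triples whose semisimple elements commute with $x$. We assume no relation between the two gradings. Choose a Cartan subalgebra $\h$ of $\lf$ containing $x$, and a Wakimoto map $\rho$.

\subsection{Parabolic inductions}\label{sec:ind}
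If $M$ is a smooth $(\lf,f_\lf)$-algebra of level $\kappa_\lf$, then $\rho$ makes $\A\otimes M$ a smooth $(\g,f)$-algebra.

\begin{prop}\label{prop:key}
There is a filtered isomorphism $\theta_M\colon H_f(\A\otimes M)\simeq H_{f_\lf}(M)$, natural in $M$. It commutes with $H_x$ whenever $M$ has a compatible Hamiltonian $H_x$.
\end{prop}
\begin{proof}
Let $A=(\A\otimes\Vl)^\wedge$. The space $T_A=T_\A\oplus\lf$ has dimension $\dim\g$, and its radical is $\lf^{f_\lf}$. Let $\iota$ and $\iota_\lf$ be the frames fixed for $(\g,f)$ and $(\lf,f_\lf)$ in Section \ref{sec:DS}. The generators $T_\A$ together with $\iota_\lf$ form a maximal frame $\iota'$ of $A$. The frame $\rho\iota$ lies over a non-degenerate subspace of dimension $\dim\g-\dim\g^f$, so it is maximal by \eqref{eq:datum}.

By Proposition \ref{prop:darboux} (3), an inner automorphism of $A$, defined by elements of $H_x$-weight $1$, carries the image of $\rho\iota$ onto that of $\iota'$. The induced automorphism of $(\A\otimes M)^\wedge$ identifies the commutants of these two frames, naturally in $M$. The first commutant is $H_f(\A\otimes M)$ by Proposition \ref{prop:BRST}. The commutant of $T_\A$ is $M^\wedge$, so the second is the commutant of $\iota_\lf$ in $M^\wedge$. This is $H_{f_\lf}(M)$, by the same proposition.
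\end{proof}

By Theorem \ref{thm:decomp} and Proposition \ref{prop:key}, there is a topological isomorphism $\theta\colon H_f(\A\otimes\Vl)\simeq\oW^{\kappa_\lf}(\lf,f_\lf)$ commuting with $H_x$. For any Wakimoto map $\rho$ and any such $\theta$, we call the composite
\[
\Ind^\g_\lf\colon\oW^\kappa(\g,f)=H_f(V^\kappa(\g))\xrightarrow{H_f(\rho)}H_f(\A\otimes\Vl)\xrightarrow{\ \theta\ }\oW^{\kappa_\lf}(\lf,f_\lf)
\]
a \emph{parabolic induction}.

\begin{theorem}\label{thm:main}
Every parabolic induction is a continuous injective homomorphism commuting with $H_x$. If the eigenvalues of $\ad x$ on $\lf^{f_\lf}$ have real part less than $1$, it maps $\W^\kappa(\g,f)$ into $\W^{\kappa_\lf}(\lf,f_\lf)$.
\end{theorem}
\begin{proof}
By the naturality in Proposition \ref{prop:BRST}, $H_f(\rho)$ is identified with the restriction of $\rho$ to the commutant of $\iota$. So it is continuous and commutes with $H_x$, and it is injective by Lemma \ref{lem:inj}.

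Under the hypothesis on $x$, the $H_x$-weights of the generators $W^a$ of $\W^{\kappa_\lf}(\lf,f_\lf)$ have positive real parts. Only finitely many monomials then have a given weight. Hence every eigenvector of $H_x$ in $\oW^{\kappa_\lf}(\lf,f_\lf)$ lies in $\W^{\kappa_\lf}(\lf,f_\lf)$. Since $\W^\kappa(\g,f)$ is spanned by eigenvectors, the second assertion follows.
\end{proof}

\begin{prop}\label{prop:trans}
Let $\p'=\lf'\oplus\uf'$ be a parabolic subalgebra with $\p\subset\p'$ and $\lf\subset\lf'$, and let $f'$ be the $\lf'$-component of $f$. Then $(\p',f,x)$ and $(\p\cap\lf',f',x)$ are induction data in $\g$ and $\lf'$. Any composite $\Ind^{\lf'}_\lf\circ\Ind^\g_{\lf'}$, formed with the same $\h$, is a parabolic induction for $(\p,f,x)$.
\end{prop}
\begin{proof}
Lemma \ref{lem:datum} gives $\dim\g^f\geq\dim(\lf')^{f'}\geq\dim\lf^{f_\lf}$, so both inequalities are equalities. This proves the first assertion. Note also that $(\kappa_{\lf'})_\lf=\kappa_\lf$.

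Write $\Ind^\g_{\lf'}=\theta'\circ H_f(\rho')$ and $\Ind^{\lf'}_\lf=\theta''\circ H_{f'}(\rho'')$, and use the same primes for the other objects attached to these two inductions. We take for $\theta'$ the isomorphism $\theta'_{V^{\kappa_{\lf'}}(\lf')}$ of Proposition \ref{prop:key}; \emph{this is the choice of $\Ind^\g_{\lf'}$ meant in the statement and in Theorem A (3)}. Put $\rho=(\Id\otimes\rho'')\circ\rho'$, and use the product coordinates on $U^+=U'^+U''^+$. For $y'\in\uf'$ and $y''\in\p\cap\lf'$, set $u=u'u''$ and $y=y''+\Ad(u'')^{-1}y'$. Then
\begin{gather*}
\Ad(u)y=\Ad(u')(\Ad(u'')y''+y'),\\
(y\,|\,u^{-1}du)=(y'\,|\,u'^{-1}du')+(y''\,|\,u''^{-1}du'').
\end{gather*}
So $\rho$ is a Wakimoto map for $\p$, and $\A=\A'\otimes\A''$ as filtered algebras. Let $M=\A''\otimes\Vl$. By the naturality in Proposition \ref{prop:key},
\[
\Ind^{\lf'}_\lf\circ\Ind^\g_{\lf'}=\theta''\circ\theta'_M\circ H_f(\Id\otimes\rho'')\circ H_f(\rho')=(\theta''\circ\theta'_M)\circ H_f(\rho).\qedhere
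\]
\end{proof}

\subsection{Compatibility with Miura maps}
Assume \eqref{eq:genra}. Let $\uf$ be spanned by the negative root spaces outside $\lf$, and take $x=x_\Gamma$. By \cite[Lemma 1.1]{G} and its proof, $(\p,f,x)$ is an induction datum and $\Gamma$ restricts to a good grading for $f_\lf$. We have
\[
\g_{\leq0}=\uf\oplus\lf_{\leq0},\qquad\g_{>0}=\lf_{>0}\oplus\uf^+,\qquad\g_0=\lf_0,\qquad\g_\half=\lf_\half.
\]
Let $\mu$ and $\mu_\lf$ be the Miura maps for $\g$ and $\lf$. They are graded and injective, so they extend to injective maps of the completions. By \cite[Theorem A]{G}, Genra's embedding is the unique homomorphism $\psi$ with $\mu_\lf\circ\psi=\mu$.

\begin{prop}\label{prop:miura}
Under \eqref{eq:genra}, there is a parabolic induction with $\mu_\lf\circ\Ind^\g_\lf=\mu$.
\end{prop}
\begin{proof}
The space $(V^\kappa(\g)\otimes\Fne)^\wedge$ has a topological basis of monomials in the $\hat e_\alpha$, homogeneous bases of $\uf$ and $\lf_{\leq0}$, and the $\Phi_a$, with factors in this order. Let $m$ be the continuous linear map from it to $\overline{V^\tau(\g_0)\otimes\Fne}$ that keeps the monomials involving only $\g_0$ and $\Fne$ and kills the others. It kills the image of $\hat a_{(-n)}$ for $a\in\g_{>0}$, $n\geq1$. The map $\epsilon$ sends a monomial in the $J^a$ and $\Phi_a$ to the same monomial in the $a$ and $\Phi_a$. Hence $m\epsilon$ induces $\mu$ on cohomology, see \eqref{eq:eps}. Define $m_\lf$ in the same way for $\lf$. Let $\ev\colon\A\to\A/F^\half\A=\C$ be the projection, and put $m'=m_\lf\circ(\ev\otimes\Id)$.

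Let $a\in\lf\oplus\uf^+$ have $\lf$-component $\bar a$. By (W1), $\rho(a)\in\A+\C[U^+]\otimes\lf$. By (W2), the second summand is the $\lf$-component of $\Ad(u^{-1})a$, which is the constant $\bar a$. Therefore
\begin{equation}\label{eq:rho}
\rho(X^a)\in X^{\bar a}+F^\half\A.
\end{equation}
It follows that $(\ev\otimes\Id)\rho(X^a)_{(-n)}=X^{\bar a}_{(-n)}(\ev\otimes\Id)$ for $n\geq1$. In particular $m'$ kills the image of $\rho(\hat a)_{(-n)}$ for $a\in\g_{>0}$. By \eqref{eq:eps}, $m'\epsilon$ induces a linear map $\bar m$ on $H:=H_f(\A\otimes\Vl)$.

We claim that $m'\rho=m$. The preceding paragraph shows this for monomials that contain some $\hat e_\alpha$, and for monomials in $\lf_{\leq0}$ and $\Fne$. Choose $z$ in the center of $\lf$ with positive eigenvalues on $\uf^+$. Any remaining monomial has a factor in $\uf$, so it has negative $z$-weight. Now $z$ acts trivially on $\Vl\otimes\Fne$. Also $\ev$ kills the vectors of negative $z$-weight, since each of their monomials in the $\beta_\alpha,\gamma_\alpha$ contains some $\gamma_\alpha$. This proves the claim, and so $\bar m\circ H_f(\rho)=\mu$.

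It remains to show that $\bar m=\mu_\lf\circ\theta$ for a topological isomorphism $\theta$ commuting with $H_x$. Let $Z\subset(\Vl\otimes\Fne)^\wedge$ be the commutant of the $\hat a$, $a\in\lf_{>0}$. Its elements are cocycles in the complex for $(\lf,f_\lf)$. By \eqref{eq:rho} they are also cocycles in $C(\A\otimes\Vl)^\wedge$. We obtain homomorphisms
\[
\sigma_1\colon Z\to\oW^{\kappa_\lf}(\lf,f_\lf),\qquad\sigma_2\colon Z\to H,\qquad\bar m\sigma_2=\mu_\lf\sigma_1.
\]

Both are surjective. To see this, consider the closed subalgebra of the completed complex for $\lf$ generated by $\Vl$, $\Fne$ and the $\varphi^\alpha$. It is a subcomplex, and $Z$ is its space of $0$-cocycles. Its associated graded complex is the supersymmetric algebra of $\C[\der]\otimes(\lf\oplus\lf_\half\to\lf_{>0}^*)$. The arrow is surjective, so there is no cohomology in positive charge. By successive approximation, every $0$-cocycle of the graded complex lifts to $Z$. Thus each $b\in\lf^{f_\lf}$ is the symbol of an element of $F^\half Z$. The targets of $\sigma_1$ and $\sigma_2$ are smooth with $T=\lf^{f_\lf}$, so surjectivity follows from Section \ref{sec:smooth}.

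Hence $\theta=\mu_\lf^{-1}\bar m$ is well defined and satisfies $\theta\sigma_2=\sigma_1$. So it is a surjective homomorphism. By Proposition \ref{prop:key}, its source and target are products of finite-dimensional $H_x$-eigenspaces of equal dimensions. The maps $\bar m$ and $\mu_\lf$ are continuous and commute with $H_x$, so $\theta$ is the product of its restrictions to these eigenspaces. Each restriction is surjective, hence bijective.
\end{proof}

\subsection{Induction of modules}
Call a module $N$ over a $\W$-algebra \emph{$x$-graded} if $N=\bigoplus_{\delta\in\C}N_\delta$, where each $N_\delta$ is finite-dimensional, $N_\delta=0$ for $\operatorname{Re}\delta\ll0$, and $a_{(k)}N_\delta\subset N_{\delta+\Delta-k-1}$ whenever $H_xa=\Delta a$. We allow both untwisted modules and Ramond twisted ones, for which $k\in\Delta+\Z$.

\begin{cor}\label{cor:modules}
Through $\Ind^\g_\lf$, every $x$-graded $\W^{\kappa_\lf}(\lf,f_\lf)$-module is an $x$-graded $\W^\kappa(\g,f)$-module. This defines an exact functor that preserves graded dimensions.
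\end{cor}
\begin{proof}
Let $x_\lf$ define the good grading of $\lf$, and put $\xi=x-x_\lf\in\lf^{f_\lf}\cap\lf_0$. By \cite{KRW}, there is a current $W^\xi\in\W^{\kappa_\lf}(\lf,f_\lf)$ of weight $1$ whose zero mode is the natural action of $\xi$, namely $H_{x_\lf}-H_x$.

Let $a\in\W^\kappa(\g,f)$ have $H_x$-weight $\Delta$, and write $\Ind^\g_\lf(a)=\sum_pa_p$ with $a_p$ of conformal weight $p$. The mode $a_{p(k)}$ lies in the $(p-\Delta)$-eigenspace of $\ad W^\xi_{(0)}$ on the finite-dimensional space $\Hom(N_\delta,N_{\delta+\Delta-k-1})$. So it vanishes on $N_\delta$ for large $p$, and $a_{(k)}=\sum_pa_{p(k)}$ is defined on $N$. These operators form a field because the grading is bounded below.

Fix a Borcherds identity for $a$, $b$ and $v\in N_\delta$, and add up the corresponding identities for $(a_p,b_q)$ over $p+q=r$. The summation index of the resulting identity is bounded independently of $r$, since $a_{(k)}b=0$ for large $k$ and the grading of $N$ is bounded below. Each of its terms vanishes for large $r$. Summing over $r$ gives the identity for $a$, $b$ and $v$.
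\end{proof}

\section{Coproducts and Miura maps}\label{sec:cop}

\subsection{Coproducts for type $BCD$}\label{sec:BCD}
We use the notation of Theorem B (1).

\begin{theorem}\label{thm:BCD}
If $q_1-q_r\leq1$, there is an injective vertex algebra homomorphism
\[
\W^\kappa(\g_N,2\mathbf p+\mathbf q)\rightarrow\W^{\kappa_1}(\gl_{N_1},\mathbf p)\otimes\W^{\kappa_2}(\g_{N_2},\mathbf q).
\]
\end{theorem}
\begin{proof}
Let $(e,h,f)$ be an $\slf_2$-triple in $\g=\g_N$ of Jordan type $\lambda=2\mathbf p+\mathbf q$, and put $x=h/2$. Decompose $\C^N$ into irreducible modules $V_i$ of dimension $\lambda_i$. Write $V_i=V_i^-\oplus V_i^0\oplus V_i^+$, where the summands consist of the lowest $p_i$, the middle $q_i$ and the highest $p_i$ weight spaces. Let $V^-,V^0,V^+$ be the sums over $i$.

If $\lambda_i=\lambda_j$ then $p_i=p_j$, and different isotypic components are orthogonal. So $V^-$ and $V^+$ are isotropic and dual to each other, with orthogonal complement $V^0$. The stabilizer $\p$ of $V^-$ contains $f$. Its Levi factor $\lf=\gl(V^-)\oplus\g(V^0)$ contains $x$, and $f_\lf$ has Jordan type $(\mathbf p,\mathbf q)$.

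By \cite[Section 6.1]{CM}, $2\dim\g^f$ is the sum of the squares of the column lengths of $\lambda$, minus (for $\so_N$) or plus (for $\spf_N$) the number of odd parts. The columns of $\lambda$ are those of $\mathbf q$ together with two copies of those of $\mathbf p$, and $\lambda_i\equiv q_i$ modulo $2$. Hence $\dim\g^f=\dim\lf^{f_\lf}$, and $(\p,f,x)$ is an induction datum.

On $\g(V^0)$, the element $x$ defines the Dynkin grading, so its eigenvalues on the centralizer of $f_\lf$ there are non-positive. For $i\leq r$, the $\C[f]$-module $V_i^-$ is generated by its vector of highest $x$-weight, and that weight is $-(q_i+1)/2$. So a non-zero homogeneous $\C[f]$-linear map $V_i^-\to V_j^-$ has degree at most $(q_i-q_j)/2\leq\half$. Theorem \ref{thm:main} now applies.
\end{proof}

For instance, $\mathbf p=(1,1,1)$ and $\mathbf q=(1)$ give $\W^\kappa(\so_7,(3,2,2))\hookrightarrow V^{\kappa_\lf}(\gl_3)$. Here \eqref{eq:genra} cannot hold. Indeed, as $f_\lf=0$, it would force $\g_0=\gl_3$ and $f\in\g_{-1}\simeq\C^3$, whose non-zero elements have Jordan type $(3,1^4)$.

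\subsection{Miura maps for Richardson orbits}
Let $\g$ be simple, and suppose that the normalization of the closure of $G\cdot f$ has a symplectic resolution. By Fu's classification \cite{Fu1,Fu2,Fu3}, one of the following holds.
\begin{enumerate}
\item[(a)] $\g$ is of type $A$, or $f$ is even.
\item[(b)] $\g$ is of type $BCD$, and for some $m\geq0$ the first $m$ parts of the Jordan type $\lambda$ of $f$ are odd and the others are even.
\item[(c)] $\g$ is of type $D$, and $\lambda$ has exactly two odd parts, in positions $2t-1$ and $2t$.
\item[(d)] $f$ is of type $D_7(a_2)$ in $E_8$.
\item[(e)] $f$ appears in the table below.
\end{enumerate}
The weighted Dynkin diagrams and dimensions are those of \cite[Section 8.4]{CM}, with the nodes in Bourbaki order.
\[
\begin{array}{ccccc}
\g&f&\text{diagram}&\text{deleted nodes}&\dim\g^f\\ \hline
F_4&C_3&1012&3,4&10\\
E_6&2A_1&100001&1&46\\
E_6&A_2+2A_1&001010&3&28\\
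E_6&A_3&120001&1,2&26\\
E_6&A_4+A_1&111011&3,5&16\\
E_6&D_5(a_1)&121011&1,2,5&14\\
E_7&D_4(a_1)+A_1&0110001&2,7&37\\
E_7&D_5+A_1&2110110&1,2,5&19\\
E_7&D_6(a_1)&2110102&1,2,3,7&19\\
E_8&A_4+A_2+A_1&00100100&3&52\\
E_8&D_6(a_1)&01100012&2,7,8&38\\
E_8&A_6+A_1&10010100&4&36\\
E_8&E_7(a_1)&21101022&1,2,3,7,8&20
\end{array}
\]
That polarizations of these orbits can be found by enlarging the Jacobson--Morozov parabolic subalgebra, as we do below, was observed in \cite[Theorem 4.2]{Fu2}.

\begin{theorem}\label{thm:richardson}
For such $f$, there is a Levi subalgebra $\lf$ with $\dim\lf=\dim\g^f$ such that $\W^\kappa(\g,f)$ embeds into $\Vl$ for every $\kappa$.
\end{theorem}
\begin{proof}
If $f$ has a good $\Z$-grading, we take the Miura map, with $\lf=\g_0$. This settles (a) by \cite{EK}. It also shows that in cases (b) and (c) it suffices to apply Theorem \ref{thm:BCD} with a partition $\mathbf q$ that has a good $\Z$-grading, and then to compose with the Miura maps of the two factors. (If $\mathbf p$ is empty, the first step is omitted.)

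(b) Take $\mathbf q=(1^m)$ and $\mathbf p=(\lambda-\mathbf q)/2$.

(c) Put $k=\lambda_{2t}$ and $\mathbf q=((k+1)^{2t-2},k,k,\lambda_{2t+1},\ldots)$. Then $\mathbf p=(\lambda-\mathbf q)/2$ is a partition with $r\leq2t-1$ parts, so $q_1-q_r\leq1$. Take an $\slf_2$-triple of type $\mathbf q$ with semisimple element $h$. Its centralizer contains an element $\zeta$ that acts by $\pm\half$ on two isotropic summands of dimension $k$, and by $0$ on the even-dimensional summands. All eigenvalues of $h/2+\zeta$ on $\C^{N_2}$ lie in $\half+\Z$, so it defines a $\Z$-grading of $\so_{N_2}=\Lambda^2\C^{N_2}$. The $\half$-eigenspace of $\ad\zeta$ is a sum of even-dimensional irreducible $\slf_2$-modules. The $1$-eigenspace $\Lambda^2\C^k$ is a sum of non-trivial odd-dimensional ones. So all lowest weight vectors have non-positive degree, and the grading is good.

(d) Here $f$ has Jordan type $(9,5)$ in a Levi subalgebra $\so_{14}\oplus\C\zeta$. Normalize $\zeta$ so that the other summands of $\g$ are two vector representations, of $\zeta$-weight $\pm1$, and two half-spin representations, of $\zeta$-weight $\pm\half$. In standard coordinates $h/2=(4,3,2,2,1,1,0)$. Its eigenvalues on the half-spin representations lie in $\half+\Z$, and its eigenvalues on the kernel of $f$ in the vector representation are $-4$ and $-2$. So $h/2+\zeta$ defines a good $\Z$-grading.

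(e) Let $x$ define the Dynkin grading. Let $\lf$ be the standard Levi subalgebra obtained by deleting the listed nodes, and let $\p$ be the sum of $\lf$ and the negative root spaces. One reads from the table that $\dim\lf=\dim\g^f$. Each simple factor of $\lf$ has at most one node with non-zero label. That label is $1$, and the node has coefficient $1$ in the highest root of the factor. Hence $\lf\subset\g_{-\half}\oplus\g_0\oplus\g_\half$, so $f\in\uf$ and $f_\lf=0$. Theorem \ref{thm:main} gives the embedding.
\end{proof}

For the orbits of the table in $F_4$, $E_7$ and $E_8$, the reductive part of $\g^f$ is semisimple. So the Dynkin grading is the only good grading up to conjugacy \cite{EK}, and these embeddings are not covered by \eqref{eq:genra}.

\section{An example}\label{sec:example}

Let $\g=\so_8$, with Chevalley generators $e_i,h_i,f_i$ ($i=0,1,2,3$), where $0$ is the central node and $(e_i|f_i)=1$. Let $\lf\simeq\slf_2^{\oplus3}\oplus\C t$ be the standard Levi subalgebra on the nodes $1,2,3$, and let $\p$ be the sum of $\lf$ and the negative root spaces. Define $x\in\h$ by $\alpha_0(x)=0$ and $\alpha_i(x)=1$ for $i\neq0$. It gives the Dynkin grading of the subregular orbit. Put $f_i'=[f_0,f_i]$ and
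\[
f=f_1'+f_2+f_3+f_3'.
\]
The space $\g_{-1}=\bigoplus_{i=1}^3(\C f_i\oplus\C f_i')$ is a sum of three copies of $\C^2$, and the components of $f$ span three distinct lines in $\C^2$. So $f$ lies in the open orbit of the group of $\g_0$, and is subregular. We have $f_\lf=f_2+f_3$ and $\dim\g^f=6=\dim\lf^{f_\lf}$. Thus $(\p,f,x)$ is an induction datum.

\begin{theorem}\label{thm:D4}
For this datum and any $\kappa$, no parabolic induction maps $\W^\kappa(\g,f)$ into $\W^{\kappa_\lf}(\lf,f_\lf)$.
\end{theorem}
\begin{proof}
Let $\Ind^\g_\lf=\theta\circ H_f(\rho)$ and $M=\A\otimes\Vl$. For a complete algebra $A$, let $\RR(A)$ be the quotient of $A$ by the closure of $A_{(-2)}A$. Then
\[
\RR(\oW^{\kappa_\lf}(\lf,f_\lf))=\C[[e_1,h_1,f_1,t,A_2,A_3]],
\]
where $A_2,A_3$ come from the $\W$-algebras of the last two factors $\slf_2$. The $H_x$-weights of these variables are $0,1,2,1,2,2$. The weight $2$ part of the Poisson center is spanned by $A_1=e_1f_1+h_1^2/4$, $A_2$, $A_3$ and $t^2$.

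Consider the family of points $(u,y)\in U^+\times\p$, with parameters $s,y_1,y_2,y_3$, given by $u=\exp(se_0)$ and
\[
y=\Ad(u^{-1})f+\sum_iy_ie_i=-sf_1+f_2+(1-s)f_3+f_1'+f_3'+\sum_iy_ie_i.
\]
It passes through $(1,f)$, and $\varpi(u,y)\in f+\g_1$. Let $r\colon C(M)^\wedge\to\C[[s,y_1,y_2,y_3]]$ be the map that passes to $\RR$, sets the fermions to zero, and restricts to this family. It kills each $\rho(\hat e_\alpha)$, so by \eqref{eq:eps} it induces an algebra homomorphism on $\RR(H_f(M))$. It preserves weights if $s$ has weight $0$ and each $y_i$ has weight $2$.

The Casimir functions $C_i=e_if_i+h_i^2/4$, $i=1,2,3$, are Poisson central in $\RR(M^\wedge)$. By Proposition \ref{prop:darboux} (2), $\RR(M^\wedge)$ is the completed tensor product of $\RR(B_M)$ with the formal functions on a symplectic vector space. So $C_i\in\RR(B_M)$. Inner automorphisms act on $\RR$ through Hamiltonian derivations, so they fix $C_i$. By Proposition \ref{prop:BRST}, the $C_i$ thus define Poisson central elements of weight $2$ in $\RR(H_f(M))$, and
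\[
r(C_1)=-sy_1,\qquad r(C_2)=y_2,\qquad r(C_3)=(1-s)y_3.
\]

Next let $a=f_2'-f_3'$. For $i,j\in\{1,2,3\}$ we have $[f_i',f_j']=[f_i,f_i']=0$ and $[f_i,f_j']=[f_j,f_i']$. Hence $a\in\g^f$. The correction terms of $W^a$ in \eqref{eq:KW} involve only $\g_0$, which vanishes on $f+\g_1$. Therefore
\begin{equation}\label{eq:value}
r(\rho W^a)=(a\,|\,\varpi(u,y))=-sy_2+sy_3=-s\,r(C_2)+\frac{s}{1-s}\,r(C_3).
\end{equation}

Put $\bar r=r\circ\theta^{-1}$. By weights and continuity, $\bar r(h_1)=\bar r(t)=0$ and $w:=\bar r(e_1)\in s\C[[s]]$. The three independent elements $r(C_i)$ lie in the $\C$-span of the three elements $\bar r(A_i)$, so the two spans agree. In particular $w\neq0$ and $\bar r(f_1)=w^{-1}\bar r(A_1)$.

Suppose that $\Ind^\g_\lf(W^a)\in\W^{\kappa_\lf}(\lf,f_\lf)$. Its image in $\RR$ is then a polynomial of weight $2$. Modulo $h_1$ and $t$, it is a $\C[e_1]$-linear combination of $f_1,A_2,A_3$. Hence $r(\rho W^a)\in\sum_iw^{-1}\C[w]\,r(C_i)$. The $r(C_i)$ are linearly independent over $\C((s))$, so \eqref{eq:value} shows that
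\[
s,\ \frac{s}{1-s}\ \in\ w^{-1}\C[w]\cap\C[[s]]=\C[w].
\]
Then $1-s$ is a non-constant unit of the polynomial ring $\C[w]$, which is impossible.
\end{proof}

\end{document}
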